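\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\title{The error term for sums of dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\blambda}{\bar{\lambda}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\maketitle
\begin{abstract}
Let $\lambda_1,\dotsc,\lambda_k$ be coprime non-zero integers whose absolute values add up to $L$. We prove that every finite $A\subset\Z$ satisfies
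$\abs{\lambda_1\cdot A+\dotsb+\lambda_k\cdot A}\geq L\abs{A}-\exp\bigl((c_k+o(1))\log^2L\bigr)$
as $L\to\infty$, where $c_k=1/(2+2\log(k-1))$. The constant $c_k$ is best possible for every $k\geq2$. Both assertions remain true when $L$ is replaced by any large $K\leq L$.
\end{abstract}

\section*{Introduction}
Write $A+B=\{a+b:a\in A,\ b\in B\}$ and $\lambda\cdot A=\{\lambda a:a\in A\}$. Throughout, $\blambda=(\lambda_1,\dotsc,\lambda_k)$ is a vector of $k\geq2$ non-zero integers with greatest common divisor $1$, and
\[
S_{\blambda}(A)=\lambda_1\cdot A+\dotsb+\lambda_k\cdot A,\qquad
\norm{\blambda}_1=\abs{\lambda_1}+\dotsb+\abs{\lambda_k}.
\]
Bukh \cite{Buk} proved that $\abs{S_{\blambda}(A)}\geq\norm{\blambda}_1\abs{A}-o(\abs{A})$ for finite $A\subset\Z$. Intervals show that the main term cannot be improved.

The error term was shown to be bounded for $\blambda=(1,q)$ by Cilleruelo, Hamidoune and Serra \cite{CHS} when $q$ is prime, and by Du, Cao and Sun \cite{DCS} when $q$ is a prime power or a product of two primes. Balog and Shakan \cite{BS} treated two positive dilates, and Shakan \cite{Sha} treated every $\blambda$. Yan \cite{Yan} has recently extended Shakan's theorem to linear transformations. Thus
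\[
C(\blambda)=\max_A\bigl(\norm{\blambda}_1\abs{A}-\abs{S_{\blambda}(A)}\bigr)
\]
is finite. The question of its size was left open in \cite{BS}, where it is shown that $C(p,q)\leq(pq)^{(p+q-3)(p+q)+1}$ for $1\leq p<q$, and remarked that $C(1,q)\leq q!$ for prime $q$. Shakan's general bound gives $\log C(\blambda)=O(k^2L^2\log L)$, where $L=\norm{\blambda}_1$. In the other direction, an example of Ruzsa recorded in \cite{BS} gives $\log C(1,q)\geq c\log^2q$ for large $q$.

We close this gap, and find the constant in the exponent for each $k$. Logarithms are natural, and
\[
c_k=\frac{1}{2+2\log(k-1)}.
\]
\begin{theorem}\label{mainthm}
For every $\eps>0$ there is a $K_0$, depending on $\eps$ only, such that
\[
\abs{\lambda_1\cdot A+\dotsb+\lambda_k\cdot A}\geq K\abs{A}-\exp\bigl((c_k+\eps)\log^2K\bigr)
\]
for all $k\geq 2$, all $\blambda$, all $K$ with $K_0\leq K\leq\norm{\blambda}_1$, and all finite $A\subset\Z$.
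\end{theorem}
The constant $c_k$ is sharp throughout the range of $K$.
\begin{theorem}\label{examplethm}
Fix $k\geq2$. If $\blambda=(p,\dotsc,p,q)$ and $K\leq\norm{\blambda}_1$ is large, then there is an $A\subset\Z$ with $\abs{S_{\blambda}(A)}\leq(K-1)\abs{A}$ and
\[
\log\abs{A}=c_k\log^2K+O_k(\log K\log\log K).
\]
\end{theorem}
Taking $K=\norm{\blambda}_1$ in the two theorems we obtain
\begin{corollary}\label{maincor}
For fixed $k$ the maximum of $\log C(\blambda)$ over $\norm{\blambda}_1=L$ is $(c_k+o(1))\log^2L$. For all coprime non-zero $p,q$ we have $\log C(p,q)=(\frac12+o(1))\log^2(\abs{p}+\abs{q})$ as $\abs{p}+\abs{q}\to\infty$.
\end{corollary}
Smaller values of $K$ describe the sets that are too small for Bukh's asymptotic to have set in. Namely, once $\abs{A}$ and $\norm{\blambda}_1$ are large in terms of $\eps$,
\[
\frac{\abs{S_{\blambda}(A)}}{\abs{A}}\geq\min\Bigl(\norm{\blambda}_1,\ \exp\sqrt{\log\abs{A}/(c_k+\eps)}\Bigr)-1.
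\]
This is a counterpart, uniform over integer dilates, of the bound $\abs{A+\lambda\cdot A}\geq e^{c\sqrt{\log\abs{A}}}\abs{A}$ that Conlon and Lim \cite{CL} proved for transcendental $\lambda$.

There are four sections. The first lists the known results that we use. The second proves a lower bound for sumsets in terms of entropies along a chain of moduli. Theorem~\ref{mainthm} is proved in the third section, and theorem~\ref{examplethm} in the last.

\section{Notation and tools}
\begin{lemma}[Ruzsa's and Pl\"unnecke's inequalities \cite{Ruz}]\label{ruzsa}
Finite sets of integers satisfy $\abs{A+C}\abs{B}\leq\abs{A+B}\abs{B+C}$. If $\abs{A+A}\leq K\abs{A}$, then $\abs{A+A+A}\leq K^3\abs{A}$.
\end{lemma}
\begin{lemma}[Kneser's theorem, see \cite{TV}]\label{kneser}
If $P_1,\dotsc,P_n$ are non-empty subsets of a finite abelian group and $\Gamma$ is the stabilizer of their sum, then $\abs{P_1+\dotsb+P_n}\geq\sum\abs{P_i}-(n-1)\abs{\Gamma}$.
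\end{lemma}
All random variables take finitely many values, and $H$ is Shannon entropy. The simplex of probability vectors of length $n$ is $\Delta_n$, and $H(t)=-\sum t_i\log t_i$ for $t\in\Delta_n$. The Ruzsa distance between the laws of independent $Y,Y'$ is
\[
\dd(Y,Y')=H(Y-Y')-\tfrac12H(Y)-\tfrac12H(Y').
\]
It is non-negative, symmetric and translation-invariant, and obeys the triangle inequality (see \cite{GMT}). If $U_\Gamma$ is uniform on a finite subgroup $\Gamma$, then
\begin{equation}\label{subgroupdist}
\dd(Y,U_\Gamma)=H(Y\bmod\Gamma)+\tfrac12\bigl(\log\abs{\Gamma}-H(Y)\bigr).
\end{equation}
\begin{lemma}[Green, Manners and Tao \cite{GMT}, Proposition~1.3]\label{gmt}
There is an absolute $\eps_0>0$ such that if $Y,Y'$ take values in an abelian group and $\dd(Y,Y')\leq\eps_0$, then $\dd(Y',U_\Gamma)\leq12\,\dd(Y,Y')$ for some finite subgroup $\Gamma$.
\end{lemma}
\begin{lemma}\label{contraction}
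Let $Y,Y'$ be independent with values in a finite abelian group $\Gamma$, and put $D(Y)=\log\abs{\Gamma}-H(Y)$. Then $D(Y+Y')\leq\sqrt{2D(Y')}\,D(Y)$.
\end{lemma}
\begin{proof}
A stochastic matrix multiplies relative entropy by at most the largest total variation distance between two of its rows \cite{CIR}. For the matrix that adds $Y'$, every row is within $\sqrt{D(Y')/2}$ of the uniform distribution by Pinsker's inequality.
\end{proof}

A \emph{modulus} is a positive rational number, and $m\mid m'$ means that $m'/m$ is an integer. A \emph{chain} is a sequence $m_0\mid m_1\mid\dotsb\mid m_r$, and the pairs $[m_{j-1},m_j]$ are its \emph{steps}. A step $[m,mp]$ with $p$ prime is a \emph{prime step}. For a real function $F$ on moduli put
\[
F(m,m')=F(m')-F(m),\qquad\nabla_aF(m)=F(m)-F(m/a),
\]
and let the \emph{variation} $\Var F$ be the supremum of $\sum_j\abs{F(m_{j-1},m_j)}$ over all chains. We call $F$ \emph{increasing} if $F(m,m')\geq0$ whenever $m\mid m'$.

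For an integer-valued $Y$ let $h_Y(m)$ be the entropy of the image of $Y$ in $\Q/m\Z$. It depends only on the numerator of $m$. It is $0$ if the numerator is $1$, and is $H(Y)$ if the numerator is large enough. For positive integers $a,b$ the function $F=h_Y$ satisfies
\begin{equation}\label{submodular}
0\leq F(m,ma)\leq\log a,\qquad F(mb,mab)\leq F(m,ma)\quad\text{if }\gcd(a,b)=1.
\end{equation}
The second inequality holds because the residues modulo $ma$ and $mb$ determine the residue modulo $mab$.

A \emph{fiber} of $Y$ over $[m,m']$ is the law of $Y\bmod m'$ conditioned on a value of $Y\bmod m$. After a translation it is a measure on the cyclic group $m\Z/m'\Z$. Sampling the value of $Y\bmod m$ gives a \emph{random fiber}, whose expected entropy is $h_Y(m,m')$. Let $Y,Y'$ be independent, with random fibers $\nu,\nu'$. Conditioning on both $Y\bmod m$ and $Y'\bmod m$ gives
\begin{equation}\label{fibering}
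h_{Y+Y'}(m,m')\geq\E H(\nu*\nu')\geq h_Y(m,m').
\end{equation}
So $h_{Y+Y'}-h_Y$ is increasing, with values in $[0,H(Y+Y')-H(Y)]$. Also, as in \cite[Proposition~1.4]{GMT},
\begin{equation}\label{fiberdist}
2\,\E\,\dd(\nu,\nu')\leq(2h_{Y-Y'}-h_Y-h_{Y'})(m,m').
\end{equation}
Finally, define
\[
\dist_F(m,m')=\min_{m\mid w\mid m'}\bigl(F(m,w)+\log(m'/w)-F(w,m')\bigr).
\]
By \eqref{subgroupdist}, $\dist_{h_Y}(m,m')$ is the minimum of $2\,\E\,\dd(\nu,U_\Gamma)$ over the subgroups $\Gamma$ of $m\Z/m'\Z$.

\section{A Kneser-type inequality along chains}
In this section the number $n\geq2$ of summands is fixed. We show that a step whose fibers are far from subgroups acts like one dimension in the Brunn--Minkowski inequality. We follow the usual proof of the Pr\'ekopa--Leindler inequality by level sets and induction on fibers (see \cite{MRSZ} for its use with sumsets), taking Kneser's theorem as the one-dimensional input.

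\begin{definition}
Let $0<\eta<1/3$. A probability measure $\nu$ on a finite abelian group is \emph{$\eta$-spread} if there is a set $E$ with $\nu(E)\geq1-\eta$ such that every coset of every subgroup of order at most $n\abs{E}$ has measure less than $\eta^2/n$.
\end{definition}
\begin{lemma}\label{spreadlemma}
There is a $T_0=T_0(n,\eta)$ such that $\nu$ is $\eta$-spread whenever $\dd(\nu,\nu)\leq2/\eta$ and $\dd(\nu,U_\Gamma)\geq T_0$ for all subgroups $\Gamma$.
\end{lemma}
\begin{proof}
Let $Y,Y'$ be independent with law $\nu$, and put $C=2/\eta$. For a set $P$ of measure $\alpha>0$ let $Y_P$ be $Y$ conditioned to lie in $P$. Then
\begin{equation}\label{splitineq}
H(Y)+C\geq\alpha H(Y_P-Y')+(1-\alpha)H(Y_{P^c}-Y').
\end{equation}
First take $P=\{x:\nu(x)<e^{-H(Y)-R}\}$, where $R=C/\eta+\log(1/\eta)$. If $\alpha>\eta$, then $H(Y_P)\geq H(Y)+R+\log\alpha>H(Y)+C/\eta$. This contradicts \eqref{splitineq}, whose right side is at least $\alpha H(Y_P)+(1-\alpha)H(Y)$. So $E=P^c$ has $\nu(E)\geq1-\eta$ and $\abs{E}\leq e^{H(Y)+R}$.

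Next suppose $P$ is a coset of $\Gamma$, with $\abs{\Gamma}\leq n\abs{E}$ and $\alpha\geq\eta^2/n$. Since $H(Y_P-Y')\geq H(Y\bmod\Gamma)+H(Y_P)$, the right side of \eqref{splitineq} is at least $\alpha H(Y\bmod\Gamma)+H(Y)-\log2$. By \eqref{subgroupdist} we get $\dd(\nu,U_\Gamma)\leq n(C+1)/\eta^2+(R+\log n)/2$, which is impossible for large $T_0$.
\end{proof}

\begin{lemma}\label{onestep}
Let $\nu_1,\dotsc,\nu_n$ be probability measures on a finite abelian group, let $f_i$ be a positive function on the support of $\nu_i$, and let $t\in\Delta_n$. On the sum of the supports define $f(z)=\max\{\prod f_i(x_i):\sum x_i=z\}$, and put
\[
\Theta=\log\sum_zf(z)-\sum_{i=1}^n\Bigl(\int\log f_i\,d\nu_i+t_iH(\nu_i)\Bigr).
\]
Then $\Theta\geq0$. If every $\nu_i$ is $\eta$-spread, then $\Theta\geq H(t)-\eta'$, where $\eta'=3\eta\log(n/\eta)-2\log(1-\eta)$.
\end{lemma}
\begin{proof}
For each $i$ cut $(0,1]$ into left-open intervals of lengths $\nu_i(x)$, in decreasing order of $f_i(x)$. Let $x_i(\alpha)$ be the point whose interval contains $\alpha$, and let $P_i=P_i(\alpha)=\{x_i(\alpha'):\alpha'\leq\alpha\}$. The function $\Phi(\alpha)=\prod f_i(x_i(\alpha))$ is non-increasing, and $f\geq\Phi(\alpha)$ on $P_1+\dotsb+P_n$. Suppose $b_i\geq0$ are step functions such that $w=\sum_ib_i/\nu_i(x_i)$ satisfies
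\begin{equation}\label{levelsets}
\int_0^\alpha w\leq\abs{P_1(\alpha)+\dotsb+P_n(\alpha)}\qquad\text{for all }\alpha.
\end{equation}
Comparing level sets gives $\sum_zf(z)\geq\int_0^1\Phi w$. By concavity of the logarithm, $\log\int\Phi w\geq\int\log\Phi+\int\log w$ and $\log w\geq\sum t_i\log\bigl(b_i/(t_i\nu_i(x_i))\bigr)$, where terms with $t_i=0$ are omitted. Hence
\begin{equation}\label{thetabound}
\Theta\geq H(t)+\sum_it_i\int_0^1\log b_i.
\end{equation}
The constants $b_i=t_i$ satisfy \eqref{levelsets}, because $\int_0^\alpha1/\nu_i(x_i)\leq\abs{P_i}$. So $\Theta\geq0$.

Now let the $\nu_i$ be $\eta$-spread, with sets $E_i$. For $\alpha>2\eta$ the sets $Q_i=P_i\cap E_i$ have $\nu_i(Q_i)\geq\eta$. We claim that $\abs{Q_1+\dotsb+Q_n}\geq(1-\eta)\sum\abs{Q_i}$. If not, lemma~\ref{kneser} shows that the sum consists of fewer than $n/\eta$ cosets of its stabilizer $\Gamma$. For the largest $Q_i$ we then have $\abs{\Gamma}\leq n\abs{E_i}$, while some coset of $\Gamma$ has $\nu_i$-measure at least $\eta^2/n$. This contradiction proves the claim.

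Put $b_i(\alpha)=(1-\eta)^2$ if $\alpha>2\eta$ and $x_i(\alpha)\in E_i$, and $b_i(\alpha)=\eta/n$ otherwise. The two cases contribute to the left side of \eqref{levelsets} at most $1-\eta$ and $\eta$ times the right side, respectively. The second case occupies measure at most $3\eta$, so \eqref{thetabound} gives $\Theta\geq H(t)-\eta'$.
\end{proof}

\begin{lemma}\label{chainlemma}
For every $\delta>0$ there is a $\delta'=\delta'(n,\delta)>0$ with the following property. Let $B_1,\dotsc,B_n\subset\Z$ be finite non-empty sets with $\abs{B_1+\dotsb+B_n}\leq e^\ell\abs{B_i}$ for all $i$, and let $Y_i$ be uniform on $B_i$. Let $T\geq1/\delta'$, and let $F$ satisfy $\Var(F-h_{Y_1})\leq\delta'T\ell$. Take a chain $m_0\mid\dotsb\mid m_r$, weights $t^1,\dotsc,t^r\in\Delta_n$, and a set $G$ of indices $j$ with $\dist_F(m_{j-1},m_j)\geq T$. Then
\[
\log\abs{B_1+\dotsb+B_n}\geq\sum_{j=1}^r\sum_{i=1}^nt^j_i\,h_{Y_i}(m_{j-1},m_j)+\sum_{j\in G}H(t^j)-\delta(\abs{G}+\ell).
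\]
\end{lemma}
\begin{proof}
We choose $\eta$ small in terms of $n,\delta$, and then $\delta'$ smaller still. Take the $Y_i$ independent. Each $h_{Y_1+\dotsb+Y_n}-h_{Y_i}$ is increasing with values in $[0,\ell]$, so $\Var(F-h_{Y_i})\leq3\delta'T\ell$. The sum of $\abs{\dist_F-\dist_{h_{Y_i}}}$ over the steps is at most this variation. Thus, for a given $i$, all but $6\delta'\ell$ of the steps in $G$ have $\dist_{h_{Y_i}}\geq T/2$.

Let $\nu_{ij}$ be the random fiber over the $j$'th step determined by $Y_i\bmod m_{j-1}$. For a fiber $\nu$ of $Y_i$ over this step put $\sigma(\nu)=\E\,\dd(\nu,\nu_{ij})$. By \eqref{fiberdist}, with any $i'\neq i$,
\[
\sum_j\E\,\sigma(\nu_{ij})\leq\dd(Y_i,Y_i)\leq2\,\dd(Y_i,-Y_{i'})\leq2\ell.
\]
If the step has $\dist_{h_{Y_i}}\geq T/2$ and $\sigma(\nu)\leq1/\eta$, the triangle inequality gives $\dd(\nu,\nu)\leq2/\eta$ and $\dd(\nu,U_\Gamma)\geq T/4-1/\eta$ for all $\Gamma$. By lemma~\ref{spreadlemma} and Markov's inequality,
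\begin{equation}\label{fewbad}
\sum_{j\in G}\Pr[\nu_{ij}\text{ is not $\eta$-spread}]\leq(6\delta'+2\eta)\ell.
\end{equation}

Put $\phi_{ij}(\nu)=t^j_iH(\nu)$ for $j\notin G$, and for $j\in G$ put
\[
\phi_{ij}(\nu)=t^j_iH(\nu)+\frac{H(t^j)-\eta'}{n}-\mathbf{1}[\nu\text{ is not $\eta$-spread}]\log n.
\]
In either case lemma~\ref{onestep} gives $\log\sum_zf(z)\geq\sum_i\bigl(\int\log f_i\,d\nu_i+\phi_{ij}(\nu_i)\bigr)$. For a class $y$ modulo $m_j$ that meets $B_i$ define
\[
\log f_{ij}(y)=\E\Bigl[\,\sum_{j'>j}\phi_{ij'}(\nu_{ij'})\Bigm|Y_i\in y\Bigr].
\]
We claim that $\abs{(B_1\cap y_1)+\dotsb+(B_n\cap y_n)}\geq\prod_if_{ij}(y_i)$ for all such classes $y_i$. This is trivial for $j=r$. To pass from $j$ to $j-1$, split the sumset into classes $z$ modulo $m_j$. By induction the class $z$ contains at least $f(z)$ elements, where $f$ is formed from the functions $f_{ij}$ on the fibers over the $y_i$. The inequality above completes the induction. Take logarithms in the case $j=0$, average over the $y_i$, and use \eqref{fewbad}.
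\end{proof}

\section{Lower bounds on sums of dilates}
We look for a modulus near which $A$ is almost uniformly distributed, and modulo which $A$ has little entropy. Such a modulus takes the place of the fully distributed sets of \cite{BS,Sha}. The error term is then roughly the number of residue classes that the sumset occupies. Wherever $A$ is not almost uniform, we can lengthen a chain by steps that gain in lemma~\ref{chainlemma}. The constant $c_k$ comes from choosing the weights on these steps optimally.

Suppose that theorem~\ref{mainthm} is false. Then there are $\eps>0$ and a sequence of triples $(\blambda,K,A)$ with $K\leq\norm{\blambda}_1$, with $\ell=\log K\to\infty$, and with
\begin{equation}\label{counter}
\abs{S_{\blambda}(A)}<K\abs{A}-\exp\bigl((c_k+3\eps)\ell^2\bigr).
\end{equation}
We may assume that $k$ either is constant or tends to infinity. In this section asymptotic notation refers to this sequence, and statements are made for large $\ell$. Note that
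\begin{equation}\label{Alarge}
\log\abs{A}\geq(c_k+3\eps)\ell^2-\ell,
\end{equation}
and that $k\leq2K$ because $\abs{S_{\blambda}(A)}>k(\abs{A}-1)$.

Put $q_i=\abs{\lambda_i}$, with $q_1$ the largest. Let $X_1,\dotsc,X_k$ be independent and uniform on $A$, and let $h=h_{X_1}$. Thus $h_{\lambda_iX_i}(m)=h(m/q_i)$. For $I\subset[k]=\{1,\dotsc,k\}$ put $Z_I=\sum_{i\in I}\lambda_iX_i$ and $S_I=\sum_{i\in I}\lambda_i\cdot A$. Call $I$ \emph{coprime} if $\gcd(q_i:i\in I)=1$. By \eqref{submodular}, for a prime $p$,
\begin{equation}\label{primestep}
h_{\lambda_iX_i}(m,mp)\geq h(m,mp)\qquad\text{if }p\nmid q_i.
\end{equation}
Applying this and \eqref{fibering} one prime at a time, we obtain
\begin{equation}\label{dominate}
h_{Z_I}(m,ma)\geq h(m,ma)\qquad\text{if $a$ is coprime to }\gcd(q_i:i\in I).
\end{equation}
(For a related statement about sets see \cite[Lemma~2.2]{Yan}.) So both $h_{Z_{[k]}}-h_{\lambda_iX_i}$ and $h_{Z_{[k]}}-h$ are increasing with values in $[0,\ell]$. Their difference is $\nabla_{q_i}h$, whence
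\begin{equation}\label{variation}
0\leq\nabla_{q_i}h\leq\ell,\qquad\Var\nabla_{q_i}h\leq2\ell.
\end{equation}

Set $T=(\log\ell)^{1/3}$ and $\theta=1-T^2/\ell$.
\begin{definition}
Let $F$ satisfy \eqref{submodular}, and let $g$ be a positive integer. A step is \emph{good} for $F$ if it has $\dist_F\geq T$. A modulus $m$ is \emph{$g$-full} if $F(m,ma)\geq\theta\log a$ for all positive integers $a\mid g$. If $m$ is not $g$-full, a \emph{$g$-move} replaces it by $ma$, where $a\mid g$ minimizes $F(m,ma)-\theta\log a$. Note that then $a>1$.
\end{definition}
\begin{lemma}\label{movelemma}
Suppose $m'$ is reached from $m$ by moves, each of which increases $F$ by at most $\sigma$. Then $[m,m']$ can be cut into steps of which at least $F(m,m')/(\sigma+\ell/T)-1$ are good.
\end{lemma}
\begin{proof}
Call $[m,m']$ \emph{sparse} if $F(w,m')\leq\theta\log(m'/w)$ whenever $m\mid w\mid m'$. A single move is sparse by the choice of $a$. If $[m,m']$ and $[m',m'']$ are sparse, so is $[m,m'']$. Indeed, for $m\mid w\mid m''$ the inequality \eqref{submodular} gives
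\[
F(w,m'')\leq F\bigl(\gcd(w,m'),m'\bigr)+F\bigl(\lcm(w,m'),m''\bigr)\leq\theta\log(m''/w).
\]
On a sparse step $\log(m'/w)-F(w,m')\geq(1-\theta)F(w,m')$, so $\dist_F(m,m')\geq(1-\theta)F(m,m')$. The step is therefore good if $F(m,m')\geq\ell/T$. It remains to cut the sequence of moves each time $F$ has grown by at least $\ell/T$.
\end{proof}

The next three lemmas will finish the proof once a suitable starting modulus $m_0$ is known. In them $F=h$.
\begin{lemma}\label{fewsteps}
Fix $0<\gamma<1$. Suppose that either $k\to\infty$ and $m_0=1$, or $k$ is constant and $m_0$ is an integer with $\nabla_{q_1}h(m_0)\geq(1-\gamma)\ell$. Then a chain starting at $m_0$ has at most $\bigl(2/\log(1/\gamma)+o(1)\bigr)\ell$ good steps.
\end{lemma}
\begin{proof}
Let $G$ be the set of good steps. Extend the chain to a modulus at which all the entropies below take their full values. By \eqref{variation} we may use lemma~\ref{chainlemma} with $F=h$ and $\delta=o(1)$.

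If $k\to\infty$, there is a $j\geq2$ with $\abs{S_{[j]}}\leq e^{\ell/(k-1)}\abs{S_{[j-1]}}$. Apply the lemma to the two sets $\lambda_j\cdot A$ and $S_{[j-1]}$, with all weights $(\gamma,1-\gamma)$. This gives
\[
\gamma\ell+\ell/(k-1)\geq\abs{G}\gamma\log(1/\gamma)-o(\abs{G}+\ell).
\]
If $k$ is constant, apply it to the $k$ sets $\lambda_i\cdot A$, after joining $1$ to $m_0$ by prime steps. On these prime steps put all the weight on an $i$ as in \eqref{primestep}, so that they contribute at least $h(m_0)$. After $m_0$ use $(1-\gamma,\gamma,0,\dotsc,0)$. This gives
\[
\ell\geq(1-\gamma)\nabla_{q_1}h(m_0)+\abs{G}\gamma\log(1/\gamma)-o(\abs{G}+\ell).
\]
In both cases the bound follows.
\end{proof}

For $i\in I$ let $\Phi_{I,i}(m)=h_{Z_I}(m)-h(m/q_i)$. This function is increasing and non-negative.
\begin{lemma}\label{exactlemma}
There is an $N=O(T^2)$ with the following property. Let $I$ be coprime, $i\in I$ and $q=q_i$. If $m_1,\dotsc,m_N$ are $q$-full integers with $m_jq^3\mid m_{j+1}$, then $\Phi_{I,i}(m_Nq)\geq\log q$.
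\end{lemma}
\begin{proof}
Put $\delta=\min(\eps_0,1/104)$ and $N=\lceil4T^2/\delta\rceil+1$. We may assume $q>1$. Remove from the $m_j$ all prime factors not dividing $q$. This preserves fullness by \eqref{submodular}, and does not increase $\Phi=\Phi_{I,i}$. Suppose that $\Phi(m_Nq)<\log q$.

Let $W=Z_{I\setminus\{i\}}$ and $\Psi=h_{Z_I}-h_W$. Then $\Psi$ is also increasing and non-negative. Since $q$ is coprime to $\gcd(q_j:j\in I\setminus\{i\})$, the inequality \eqref{dominate} applies to $W$ on all steps below. In particular,
\[
\Phi(m_jq)-\Psi(m_jq)=h_W(m_jq)-h(m_j)\geq h(m_j,m_jq)\geq\theta\log q.
\]
Also $\theta\log q\leq\ell$ by \eqref{variation}. So each of $\Phi$ and $\Psi$ grows by at most $(1-\theta)\log q\leq2T^2$ between $m_1q$ and $m_Nq$. Hence $(\Phi+\Psi)(mq,mq^4)\leq\delta$ for some $m=m_j$ with $j<N$.

By \eqref{fiberdist}, the random fibers $\nu$ of $\lambda_iX_i$ and $\nu'$ of $-W$ over $[mq,mq^4]$ satisfy $\E\,\dd(\nu,\nu')\leq\delta/2$. Fix a $\nu'$ for which the expectation over $\nu$ is at most $\delta/2$. Lemma~\ref{gmt} gives a $\Gamma$ with $\dd(\nu',U_\Gamma)\leq6\delta$. Therefore
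\[
\dist_h(m,mq^3)\leq2\,\E\,\dd(\nu,U_\Gamma)\leq13\delta\leq1/8.
\]
The minimum that defines this distance is attained at $w=m$, since for any other $w$ fullness gives $h(m,w)\geq\theta\log2$. Thus the numbers $\kappa_l=\log q-h(mq^{l-1},mq^l)$, for $l=1,2,3$, are at most $1/8$.

For $l=2,3$ the expected value of $D$ on the fibers over $[mq^{l-1},mq^l]$ is $\kappa_{l-1}$ for $\lambda_iX_i$, and is at most $\kappa_l$ for $W$. By \eqref{fibering}, lemma~\ref{contraction} and concavity of the square root,
\[
2\log q-h_{Z_I}(mq,mq^3)\leq\sqrt{2\kappa_1}\,\kappa_2+\sqrt{2\kappa_3}\,\kappa_2\leq\kappa_2.
\]
Consequently $\Phi(mq^3)\geq h(mq)+2\log q-\kappa_2-h(mq^2)=\log q$, a contradiction.
\end{proof}

\begin{lemma}\label{countlemma}
For every non-empty $I\subset[k]$ and every positive integer $m$,
\begin{equation}\label{countcore}
\abs{S_I}\geq\abs{A}\sum_{i\in I}e^{\Phi_{I,i}(m)}-kK^7e^{h(m)}.
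\end{equation}
If $\abs{I}\geq2$ and $i\in I$, then also
\begin{equation}\label{countadd}
\abs{S_I}\geq\abs{S_{I\setminus\{i\}}}+\abs{A}e^{\Phi_{I,i}(m)}-K^7e^{h(m)}.
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{ruzsa} gives $\abs{A+A}\leq K^2\abs{A}$, and then
\[
\abs{S_{[k]}+\lambda_1\cdot A}\leq\abs{A+A+A}\abs{S_{[k]}}/\abs{A}\leq K^7\abs{A}.
\]
Some class modulo $m$ contains at least $\abs{A}e^{-h(m)}$ elements of $\lambda_1\cdot A$. So $S_{[k]}$, and hence $S_I$, meets at most $K^7e^{h(m)}$ classes.

Let $a_i(x)$ count the elements of $\lambda_i\cdot A$ in the class of $x$, and let $\pi$ be the law of $Z_I\bmod m$. Jensen's inequality gives
\begin{equation}\label{jensen}
\E\frac{a_i(\lambda_iX_i)}{\pi(Z_I)}\geq\exp\E\log\frac{a_i(\lambda_iX_i)}{\pi(Z_I)}=\abs{A}e^{\Phi_{I,i}(m)}.
\end{equation}
For any function $\psi$ the sum of $\psi$ over the classes meeting $S_I$ is $\E[\psi(Z_I)/\pi(Z_I)]$. As $\abs{B+B'}\geq\abs{B}+\abs{B'}-1$ in $\Z$, the function $\psi(z)=\abs{S_I\cap z}+k$ has $\psi(Z_I)\geq\sum_{i\in I}a_i(\lambda_iX_i)$. So \eqref{jensen} gives \eqref{countcore}.

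For \eqref{countadd} put $B=S_{I\setminus\{i\}}$ and $\psi(z)=\max_{b\in B}a_i(z-b)$, and let $x_0$ maximize $a_i$. Every class $z$ meeting $S_I$ satisfies $\abs{S_I\cap z}\geq\abs{B\cap(z-x_0)}+\psi(z)-1$, whether or not $B$ meets $z-x_0$. Sum over $z$, and use $\psi(Z_I)\geq a_i(\lambda_iX_i)$ together with \eqref{jensen}.
\end{proof}

It remains to find $m_0$ when $k$ is constant, which we assume in the next three lemmas. First we factor the coefficients so as to control the primes that they share. The procedure is the subdivision of edges familiar from toric geometry \cite{DP}.
\begin{lemma}\label{factorlemma}
Fix a positive integer $R$ and a finite set $\mathcal{D}\subset\Z^k$. There are a finite family of non-zero vectors $\rho_v\in\Z_{\geq0}^k$, depending only on $k,R,\mathcal{D}$, and positive integers $g_v$ such that
\begin{enumerate}
\item $q_i=\prod_vg_v^{\rho_{v,i}}$ for all $i$, and $\Var\nabla_{g_v}h=O(\ell)$ for all $v$;
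\item if $u\neq v$ and $\gcd(g_u,g_v)>1$, then $\norm{\rho_u}_1+\norm{\rho_v}_1>2R$, and $(\rho_u\cdot x)(\rho_v\cdot x)\geq0$ for all $x\in\mathcal{D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a graph on the indices $v$ in which non-adjacent vertices carry coprime integers. Start with the complete graph on $[k]$, with $g_i=q_i$ and $\rho_i$ the $i$'th unit vector. To \emph{split} an edge $uv$, delete it and add a vertex $z$ joined to $u$, $v$ and their common neighbors. Put $\rho_z=\rho_u+\rho_v$ and $g_z=\gcd(g_u,g_v)$, and divide $g_u$ and $g_v$ by $g_z$. This preserves the coprimality condition and the factorization.

Given $x\in\mathcal{D}$, call an edge $uv$ \emph{crossing} if $\rho_u\cdot x>0>\rho_v\cdot x$, and call $(\rho_u-\rho_v)\cdot x$ its length. Split a longest crossing edge. As $\rho_z\cdot x$ lies strictly between $\rho_v\cdot x$ and $\rho_u\cdot x$, each new crossing edge $zy$ is shorter than an old crossing edge $uy$ or $vy$. So repetition removes all crossing edges, and after that no split can create one. Do this for each $x\in\mathcal{D}$. Then, for $n=2,\dotsc,2R$ in turn, split every edge with $\norm{\rho_u}_1+\norm{\rho_v}_1=n$; the new edges have larger sums. We have achieved (b) by a sequence of splits that does not depend on $\blambda$.

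Write $V(a)=\Var\nabla_ah$. From $\nabla_{ab}h(m)=\nabla_ah(m)+\nabla_bh(m/a)$ we get $\abs{V(ab)-V(a)}\leq V(b)$. By \eqref{variation} it now suffices to show that $V(c)\leq V(a)+V(b)$ for $c=\gcd(a,b)$. Any chain can be refined and extended to a chain of prime steps at whose ends $\nabla_ah$, $\nabla_bh$ and $\nabla_ch$ vanish. Along it the variation of each of them is twice its total decrease. A prime $p$ fails to divide one of $a/c$ and $b/c$, say $a/c$, and then $(\nabla_ch)(m,mp)\geq(\nabla_ah)(m,mp)$ by \eqref{submodular}. So the total decrease of $\nabla_ch$ is at most the sum of the other two.
\end{proof}

The weights will be supplied by the following lemma. The device of shrinking a homothetic copy at each cut is familiar from work on successive hyperplane cuts of convex bodies \cite{BB}. We write $\min_\Pi\rho$ for the minimum of $\rho\cdot t$ over $t\in\Pi$.
\begin{lemma}\label{planklemma}
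Let $\rho_1,\dotsc,\rho_r\in\Z^k$ be non-constant vectors, and let $d_1,\dotsc,d_r\geq0$ be not all zero. Then there is a $\beta>0$ for which the polytopes
\[
\Pi_0=\Delta_k,\qquad\Pi_n=\{t\in\Pi_{n-1}:\rho_n\cdot t\geq{\textstyle\min_{\Pi_{n-1}}}\rho_n+\beta d_n\}
\]
are non-empty, and there are points $t_n\in P_n=\{t\in\Pi_{n-1}:\rho_n\cdot t\leq\min_{\Pi_{n-1}}\rho_n+\beta d_n\}$ with
\[
\beta\sum_{n=1}^rd_nH(t_n)\geq\frac{1+\log(k-1)}{2}=\frac{1}{4c_k}.
\]
\end{lemma}
\begin{proof}
A non-empty polytope depends continuously on the right sides of its defining inequalities \cite{Hof}. So, by induction on $n$, the set of $\beta\geq0$ with $\Pi_n\neq\emptyset$ is closed, and $\Pi_n$ is continuous on it. Take the largest $\beta$ with $\Pi_r\neq\emptyset$. Then $\Pi_r$ has empty interior in $\Delta_k$, for otherwise $\beta$ could be increased. In particular $\beta>0$. Let $t_n$ maximize $H$ on $P_n$.

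Fix $0<y<\log k$, and consider the convex body $\Omega=\{t\in\Delta_k:H(t)\geq y\}$. Let $\omega(y)>0$ be the length of the interval of $x\in[0,1]$ on which
\[
H_1(x)=-x\log x-(1-x)\log(1-x)+(1-x)\log(k-1)
\]
is at least $y$. We first show that the range of $\rho_n\cdot t$ on $\Omega$ has length at least $\omega(y)$. Let $I$ be the set of coordinates at which $\rho_n$ is largest, and let $a=\abs{I}/k$. Let $t(x)$ spread mass $x$ evenly on $I$ and mass $1-x$ evenly on its complement. Then $\rho_n\cdot t(x)$ has slope at least $1$, and
\[
H(t(x))=\log k-x\log\frac{x}{a}-(1-x)\log\frac{1-x}{1-a}.
\]
The right side is jointly concave in $(x,a)$, and invariant under $(x,a)\mapsto(1-x,1-a)$. So the length of the set of $x$ on which it is at least $y$ is a concave function of $a$, symmetric about $1/2$. On $[1/k,1-1/k]$ this length is least at $a=1/k$, where it is $\omega(y)$.

Suppose $\Pi_{n-1}\cap\Omega$ contains a homothetic copy of $\Omega$ with ratio $\alpha>0$. If $H(t_n)<y$, then $P_n$ misses $\Omega$, and the copy lies in $\Pi_n$. Otherwise, provided $\alpha>\beta d_n/\omega(y)$, shrink the copy to ratio $\alpha-\beta d_n/\omega(y)$ towards a point of it that maximizes $\rho_n\cdot t$. The minimum of $\rho_n\cdot t$ on it rises by at least $\beta d_n$, so the new copy lies in $\Pi_n\cap\Omega$. We start with ratio $1$, and no copy fits in $\Pi_r$. Therefore
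\[
\sum_{n:H(t_n)\geq y}\beta d_n\geq\omega(y).
\]
Integrate over $y$, and note that $\int_0^{\log k}\omega=\int_0^1H_1=\frac12+\frac12\log(k-1)$.
\end{proof}

\begin{lemma}\label{startlemma}
If $k$ is constant and $\gamma>0$ is fixed, there is an integer $m_0$ with $h(m_0)\leq(c_k+\eps+o(1))\ell^2$ and $\nabla_{q_1}h(m_0)\geq(1-\gamma)\ell$.
\end{lemma}
\begin{proof}
Fix an integer $R>4k/\eps$. Consider the polytopes cut from $\Delta_k$ by half-spaces with integer normals $\rho$ such that $\norm{\rho}_1\leq R$. All their edges are parallel to vectors from one finite set $\mathcal{D}\subset\Z^k$. Apply lemma~\ref{factorlemma}. Call $v$ \emph{light} if $\norm{\rho_v}_1\leq R$, and \emph{heavy} otherwise. Next fix a small $\eta>0$. The constants implied by $O(\cdot)$ below do not depend on $\eta$.

We smooth $h$ by averaging. Let $M=\lfloor\sqrt{T}\rfloor$ and $\mu=\prod_vg_v^{\xi_v}$, where the $\xi_v$ are independent and uniform on $\{1,\dotsc,M\}$. Put
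\[
\bar h(m)=\E\,h(m/\mu),\qquad s_v=\nabla_{g_v}\bar h.
\]
Then $\bar h$ satisfies \eqref{submodular}. In this proof fullness, moves and goodness refer to $\bar h$. We have $0\leq s_v\leq\min(\ell,\log g_v)$ and $\Var s_v=O(\ell)$. For each value of $\mu$ both $h(m/\mu)-h(m)$ and $h(m/\mu)-\bar h(m)$ have variation $O(M\ell)$. All these functions vanish at moduli with numerator $1$, so their absolute values are bounded by their variations.

\begin{claim}\label{smoothclaim}
The functions $s_v$ have the following properties.
\begin{enumerate}
\item $\nabla_{q_i}\bar h-\sum_v\rho_{v,i}s_v$ has variation, and hence absolute value, $o(\ell)$.
\item $s_v\leq(k/R+o(1))\ell$ for heavy $v$.
\item $s_v(m,ma)=o(\ell)$ for $a\mid g_v$, and $s_v(m,ma)\leq0$ for $a$ coprime to $g_v$.
\item If $m$ is $g_v$-full, then $s_v(m)\geq\log g_v-o(\ell)$.
\end{enumerate}
\end{claim}
\begin{claim}\label{chainclaim}
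Take a chain from $1$ to an integer $m$ so large that $\bar h(m/q_i)=\log\abs{A}$ for all $i$. For any weights $t^j\in\Delta_k$ the set $G$ of its good steps satisfies $\abs{G}\leq2\ell$ and
\[
\ell\geq\sum_{j\in G}H(t^j)-\sum_j\sum_v(\rho_v\cdot t^j)\,s_v(m_{j-1},m_j)-o(\ell).
\]
\end{claim}
\begin{proof}[Proof of claim~\ref{smoothclaim}]
The laws of $\xi_v$ and $\xi_v+1$ differ by a signed measure of total mass $2/M$. Hence the variation and the supremum norm of $\nabla_{g_v}\nabla_a\bar h$ are at most $2/M$ times those of $\nabla_ah$. Since
\[
\nabla_{g_v}\nabla_a\bar h=\nabla_a\bar h+s_v-\nabla_{ag_v}\bar h,
\]
we obtain (a) by building $q_i$ one factor $g_v$ at a time. Summing (a) over $i$ and using \eqref{variation} gives (b). The first part of (c) follows from $s_v(m,ma)=\nabla_{g_v}\nabla_a\bar h(ma)$, and the second from \eqref{submodular}. If $m$ is $g_v$-full, then $\theta\log g_v\leq s_v(mg_v)\leq\ell$. So $s_v(mg_v)\geq\log g_v-2T^2$, and (d) follows from (c).
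\end{proof}
\begin{proof}[Proof of claim~\ref{chainclaim}]
For each value of $\mu$ apply lemma~\ref{chainlemma} to the sets $\lambda_i\cdot A$, the chain $(m_j/\mu)$ and the function $F(m)=\bar h(m\mu)$. We may take $\delta=o(1)$ since $M=o(T)$. Averaging over $\mu$ gives
\[
\log\abs{A}+\ell\geq\sum_j\sum_it^j_i\,(\bar h-\nabla_{q_i}\bar h)(m_{j-1},m_j)+\sum_{j\in G}H(t^j)-o(\abs{G}+\ell).
\]
The increments of $\bar h$ add up to $\log\abs{A}$. By claim~\ref{smoothclaim}(a) we get the desired inequality with error $o(\abs{G}+\ell)$. Every $s_v$ vanishes at both ends of the chain, so uniform weights give $\abs{G}\leq(1/\log k+o(1))\ell\leq2\ell$.
\end{proof}

Start at $m=1$ and repeat the following. Make $g_v$-moves for heavy $v$ until $m$ is $g_v$-full for every heavy $v$. If now $s_v(m)\geq\log g_v-2\eta\ell$ for all light $v$, stop and declare success. Otherwise choose a light $v$ for which this fails, and make $g_v$-moves until $s_v$ differs from its starting value by more than $\eta\ell$. These moves are available by claim~\ref{smoothclaim}(d), and we call their sequence a \emph{run}. We abandon the whole procedure, even during a run, as soon as $\bar h(m)\geq(c_k+\eps)\ell^2$. Each move increases the integer $m$, so by \eqref{Alarge} the procedure ends.

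Suppose it succeeds. Since $q_1\geq K/k$, parts (a) and (d) of claim~\ref{smoothclaim} give $\nabla_{q_1}\bar h(m)\geq(1-O(\eta)-o(1))\ell$. For small $\eta$ there is thus a value of $\mu$ with $\nabla_{q_1}h(m/\mu)\geq(1-\gamma)\ell$. Moreover $h(m/\mu)\leq\bar h(m)+O(M\ell)$. The numerator $m_0$ of $m/\mu$ is as required, because $m_0/q_1$ and $m/(\mu q_1)$ have the same numerator.

Suppose instead that the procedure is abandoned. We derive a contradiction. As $\Var s_v=O(\ell)$, the number $r$ of runs is $O(1/\eta)$. A $g_v$-move from $m$ to $ma$ increases $\bar h$ by at most $s_v(ma)$. By claim~\ref{smoothclaim}(b), lemma~\ref{movelemma} and the bound $\abs{G}\leq2\ell$, the moves outside the runs increase $\bar h$ by at most $(2\ell+r+1)(k/R+o(1))\ell\leq\eps\ell^2/2$ in total. If the $n$'th run increases $\bar h$ by $E_n$, then
\begin{equation}\label{totalentropy}
E=E_1+\dotsb+E_r\geq(c_k+\eps/2)\ell^2.
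\end{equation}
Say that this run uses $v_n$ and goes from $w_n$ to $w_n'$. Put $\sigma_n=s_{v_n}(w_n)+3\eta\ell$ and $d_n=E_n/\sigma_n$. By claim~\ref{smoothclaim}(c), at all moduli visited by the run
\begin{equation}\label{flat}
\sigma_n-5\eta\ell\leq s_{v_n}\leq\sigma_n-\eta\ell.
\end{equation}
By lemma~\ref{movelemma} we can cut the run into steps of which at least $d_n-1$ are good. Join the runs by prime steps, and extend by prime steps to a chain as in claim~\ref{chainclaim}.

Since $g_{v_n}>1$ and the $q_i$ are coprime, $\rho_{v_n}$ has a zero entry and so is non-constant. Apply lemma~\ref{planklemma} to the $\rho_{v_n}$ and $d_n$, and put
\[
\Pi_n'=\{t\in\Pi_{n-1}:\rho_{v_n}\cdot t\geq\rho_{v_n}\cdot t_n\}.
\]
Then $\Pi_{n-1}\supset\Pi_n'\supset\Pi_n$. Set $\Pi(j)=\Pi_n'$ if the $j$'th step lies in the $n$'th run. Otherwise set $\Pi(j)=\Pi_n$, where $n$ is the number of runs preceding the step.

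\begin{claim}\label{weightclaim}
There are weights $t^j\in\Pi(j)$, equal to $t_n$ throughout the $n$'th run, such that
\[
\sum_j\sum_v\bigl(\rho_v\cdot t^j-{\textstyle\min_{\Pi(j)}}\rho_v\bigr)\,s_v(m_{j-1},m_j)\leq o(\ell).
\]
\end{claim}
\begin{proof}[Proof of claim~\ref{weightclaim}]
The coefficients in parentheses are non-negative and $O(1)$. By claim~\ref{smoothclaim}(c) the terms with $g_v$ coprime to $m_j/m_{j-1}$ are non-positive.

For a prime step $[m,mp]$ outside the runs let $t^j$ be a vertex of $\Pi(j)$ that minimizes $\sum_{v:p\mid g_v}\rho_v\cdot t$. Let $x$ be the direction of an edge leaving this vertex. The numbers $\rho_v\cdot x$ with $p\mid g_v$ have non-negative sum, and by lemma~\ref{factorlemma}(b) no two have opposite signs. So all are non-negative. Thus $t^j$ minimizes each of these $\rho_v$ on $\Pi(j)$, and their coefficients vanish.

In the $n$'th run the coefficients are constant, and that of $v_n$ is zero. If $v\neq v_n$ and $g_v$ is not coprime to $g_{v_n}$, then $v$ is heavy by lemma~\ref{factorlemma}(b). So $w_n$ is $g_v$-full, and $s_v(w_n,w_n')\leq o(\ell)$ by claim~\ref{smoothclaim}(d). There are boundedly many runs, and the claim follows.
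\end{proof}

For a polytope $\Pi$ write $u_\Pi=\sum_v(\min_\Pi\rho_v)s_v$. These functions vanish at both ends of the chain. Summation by parts gives
\begin{align*}
-\sum_ju_{\Pi(j)}(m_{j-1},m_j)&=\sum_{n=1}^r\Bigl((u_{\Pi_n'}-u_{\Pi_{n-1}})(w_n)+(u_{\Pi_n}-u_{\Pi_n'})(w_n')\Bigr)\\
&\geq\sum_{n=1}^r\beta d_n(\sigma_n-5\eta\ell).
\end{align*}
For the inequality we used \eqref{flat} and $s_v\geq0$: as the polytope shrinks from $\Pi_{n-1}$ to $\Pi_n$, no $\min_\Pi\rho_v$ decreases, while $\min_\Pi\rho_{v_n}$ increases by exactly $\beta d_n$. The same facts show that $\sum\beta d_n\leq\sum_v\norm{\rho_v}_1=O(1)$. Claims \ref{chainclaim} and~\ref{weightclaim} and lemma~\ref{planklemma} now yield
\[
(1+O(\eta)+o(1))\ell\geq\sum_{n=1}^rd_nH(t_n)+\beta E\geq\frac{1}{4c_k\beta}+\beta E\geq\sqrt{E/c_k}.
\]
For small $\eta$ this contradicts \eqref{totalentropy}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{mainthm}]
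Fix $0<\gamma<1$ with $4/\log(1/\gamma)\leq\eps$. If $k$ is constant, take $m_0$ from lemma~\ref{startlemma}. If $k\to\infty$, take $m_0=1$. Moves again refer to $h$.

Given $J\subset[k]$ with $\abs{J}=O(\ell/\log\ell)$, start at $m_0$ and treat each $i\in J$ in turn by doing the following $N$ times: make $q_i$-moves until the modulus is $q_i$-full, and then multiply it by $q_i^3$. By \eqref{variation} a move increases $h$ by at most $\ell$, and a multiplication by at most $3\ell$. Also $\abs{J}N=o(\ell)$ by the choice of $T$. So lemmas \ref{movelemma} and~\ref{fewsteps} show that at all times
\begin{equation}\label{finalentropy}
h(m)\leq h(m_0)+2\ell\Bigl(\frac{2}{\log(1/\gamma)}+o(1)\Bigr)\ell+5\ell\abs{J}N\leq(c_k+2\eps+o(1))\ell^2.
\end{equation}
This is less than $\log\abs{A}$ by \eqref{Alarge}, so the process terminates. By lemma~\ref{exactlemma} its final modulus $m(J)$ satisfies $\Phi_{I,i}(m(J))\geq\log q_i$ for every $i\in J$ and every coprime $I$ containing $i$.

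The case $J=\{1\}$ shows that a $q_1$-full modulus exists. Hence $\theta\log q_1\leq\ell$, and $q_1\leq K^2$. Now let $J$ be a minimal coprime subset of $[k]$. If $\abs{J}\geq2$, then for each $j\in J$ there is a prime that divides $q_i$ for all $i\in J$ except $j$. These primes are distinct, so $(\abs{J}-1)!\leq K^2$ and $\abs{J}=O(\ell/\log\ell)$.

Apply \eqref{countcore} to $J$ with the modulus $m(J)$. Then add the remaining indices $i$ one at a time, applying \eqref{countadd} with the modulus $m(\{i\})$. By \eqref{finalentropy},
\[
\abs{S_{\blambda}(A)}\geq\norm{\blambda}_1\abs{A}-2kK^7\exp\bigl((c_k+2\eps+o(1))\ell^2\bigr).
\]
As $k\leq2K$ and $K\leq\norm{\blambda}_1$, this contradicts \eqref{counter}.
\end{proof}

\section{Sets with small sums of dilates}
The examples of Konyagin and {\L}aba \cite{KL} and of Ruzsa \cite{BS} consist of values of polynomials with coefficients in a cube. To reach $c_k$ we use a box whose sides follow Pascal's rule.
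\begin{proof}[Proof of theorem~\ref{examplethm}]
Let $d$ be the largest integer with $(e(k-1))^{d+1}\leq K/k$. Put $N_{d,j}=\binom{d}{j}(k-1)^{d-j}$ and $P_d=\prod_{j=0}^dN_{d,j}$, and let
\[
A_d=\Bigl\{\sum_{j=0}^da_jq^jp^{d-j}:a_j\in\Z,\ 0\leq a_j<N_{d,j}\Bigr\}.
\]
In a non-trivial integer relation $\sum b_jq^jp^{d-j}=0$ the first non-zero $b_j$ is divisible by $q$, and the last by $p$. Since $N_{d,j}\leq k^d\leq K/k\leq\max(\abs{p},\abs{q})$, it follows that $\abs{A_d}=P_d$.

The identity $(k-1)N_{d,j}+N_{d,j-1}=N_{d+1,j}$ gives $S_{\blambda}(A_d)\subset A_{d+1}$. Hence
\[
\frac{\abs{S_{\blambda}(A_d)}}{\abs{A_d}}\leq\frac{P_{d+1}}{P_d}=(k-1)^{d+1}\frac{(d+1)^{d+1}}{(d+1)!}\leq\frac{K}{k}\leq K-1.
\]
The same formula for consecutive ratios, with Stirling's formula, gives
\[
\log P_d=\frac{d^2}{2}\bigl(1+\log(k-1)\bigr)+O_k(d\log d).
\]
It remains to substitute $d=\log K/(1+\log(k-1))+O_k(1)$.
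\end{proof}

We have made no attempt to find the second-order term in corollary~\ref{maincor}. Also, for $k\geq3$ we have determined $\log C(\blambda)$ asymptotically only for the worst vectors, and others may have a smaller constant.
\begin{question}
Does $\log C(1,q,q^2)/\log^2q$ converge as $q\to\infty$, and if so, to what limit?
\end{question}

\end{document}
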